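\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{paragr}[thm]{}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\pref}[1]{\widehat{#1}}
\newcommand{\sHom}{\mathit{Hom}}
\newcommand{\Eq}{\mathit{Eq}}
\newcommand{\nerf}{\operatorname{N}}
\newcommand{\UU}{\overline{U}}

\title[Univalent universes for proper models]{Univalent universes for proper models\\
of homotopy types and of higher topoi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a cofibrantly generated model structure on a Grothendieck topos whose
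cofibrations are the monomorphisms. We prove that it has dependent products and
enough strict univalent universes if and only if it is right proper and presents
an $\infty$-topos. This applies to presheaves on any local test category, elegant
or not, with an optimal condition on the size of the universes. At inaccessible
cardinals, the universes are closed under higher inductive types.
\end{abstract}
\maketitle

A \emph{Cisinski model structure} is a cofibrantly generated model structure on a
Grothendieck topos in which the cofibrations are the monomorphisms. When it is
right proper, it interprets intensional type theory with dependent sums, dependent
products and identity types, by the coherence theorems of \cite{KL,LW}. Univalent
universes are harder to obtain, because they must classify fibrations by strict
pullbacks. Voevodsky built them in simplicial sets \cite{KL}, and Shulman in
simplicial presheaves on elegant Reedy categories \cite{Sh15}. Cisinski built them
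in presheaves on an elegant local test category, one for each inaccessible cardinal
above the size of that category \cite[Corollary 1.4]{Cis14}. A few test categories
which are not elegant have since been reached by cubical methods \cite{CS,ACCRS}.
The most general result we know is Shulman's \cite{Sh19}: universes exist in every
type-theoretic model topos, and every $\infty$-topos has at least one presentation
of this kind. Such a presentation comes with a simplicial enrichment and with a
locally representable notion of structured fibration.

We show that none of these auxiliary structures is needed. A Cisinski model
structure has dependent products and enough univalent universes \emph{if and only
if} it is right proper and presents an $\infty$-topos (Theorem \ref{thm:main}). For
an arbitrary local test category with at most $\lambda$ arrows, $\lambda$ infinite,
we get a universe for each regular cardinal $\kappa$ such that $\mu^\lambda<\kappa$
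whenever $\mu<\kappa$ (Theorem \ref{thm:test}). No other infinite regular cardinal
works for all these categories (Proposition \ref{prop:sharp}). Finally, for
$\kappa$ inaccessible, the universes are closed under the higher inductive types of
Lumsdaine and Shulman (Theorem \ref{thm:hit}). This closure is left open in
\cite[\S 1]{LS} and \cite[\S 1.1]{Sh19}, even for type-theoretic model toposes.

The main new point is that the descent property of $\infty$-topoi has a strict
counterpart: it says exactly that a map is a fibration as soon as it is one over two
subobjects which cover its codomain (Theorem \ref{thm:gluing}). This replaces
elegance, minimal fibrations and structured fibrations. Several of the other
ingredients are borrowed. The extension of equivalences is due to Voevodsky and to
Sattler \cite{KL,Sat}. The construction of a universe by the small object argument
is Shulman's \cite{Sh15,Sh19}; see also \cite{GSS}. The equivalence between descent
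and the existence of classifiers up to homotopy is due to Rezk and Lurie
\cite{Lurie}, and its relation with univalence to Gepner and Kock \cite{GK}. We use
the axiom of choice freely.

\tableofcontents

\section{Gluing fibrations}

\begin{paragr}\label{par:setting}
Let $A$ be a small site and $\E$ the topos of sheaves on $A$. For the trivial
topology, this is the category $\pref A$ of presheaves. We fix a Cisinski model
structure on $\E$. Given an object $X$ over $Y$ and a map $g:T\to Y$, we write
$X_T=g^*X=T\times_YX$, and we write $g_*$ for the right adjoint of $g^*$. As $g^*$
preserves monomorphisms, $g_*$ preserves trivial fibrations. We say that $\E$
\emph{has dependent products} if $g_*$ preserves fibrations whenever $g$ is a
fibration. By adjunction, this means that trivial cofibrations are stable under
pullback along fibrations, that is, that the model structure is right proper.
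\emph{We assume right properness throughout, except in the statement of
Theorem \ref{thm:main}.}
\end{paragr}

\begin{paragr}\label{par:interval}
Let $I$ be the subobject classifier, and $\partial I=\{0\}\amalg\{1\}\subset I$ the
subobject given by false and true. As $I$ is injective, each projection
$I\times X\to X$ is a trivial fibration. We use $I\times X$ as a cylinder. By the
two-out-of-three property, for any monomorphism $S\to T$, the inclusions
$\{e\}\times T\cup I\times S\to I\times T$, $e=0,1$, are trivial cofibrations. So is
$\partial I\times T\cup I\times S\to I\times T$ when $S\to T$ is a trivial
cofibration.

For $Z$ over $Y$, let $Z^I$ be the exponential of $Z$ by $I\times Y$ in $\E/Y$, with
its evaluation maps $d_0,d_1:Z^I\to Z$. If $Z\to Y$ is a fibration, it follows by
adjunction that $d_0$ and $d_1$ are trivial fibrations and that
$Z^I\to Z\times_YZ$ is a fibration. The latter is a trivial fibration if $Z\to Y$ is.

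For a map $f:X\to Z$ over $Y$, let $P(f)=X\times_ZZ^I$ be the pullback of $d_0$
along $f$. Constant paths define a section $i_f:X\to P(f)$ of the first projection,
and $d_1$ defines a map $q_f:P(f)\to Z$ with $q_fi_f=f$. All these constructions
commute with base change in $Y$.
\end{paragr}

\begin{lemma}\label{lemma:criterion}
Let $f:X\to Z$ be a map over $Y$, where $Z\to Y$ is a fibration. Then $i_f$ is a
weak equivalence, and $q_f$ is a fibration if $X\to Y$ is one. Moreover, the
following conditions are equivalent.
\begin{itemize}
\item[(i)] The map $X\to Y$ is a fibration and $f$ is a weak equivalence.
\item[(ii)] The map $q_f$ is a trivial fibration.
\end{itemize}
In particular, condition \emph{(i)} is stable under base change.
\end{lemma}

\begin{proof}
The projection $P(f)\to X$ is a pullback of $d_0$, hence a trivial fibration. Thus
$i_f$ is a weak equivalence, and $f$ is a weak equivalence if and only if $q_f$ is.
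The map $q_f$ is the composite of $P(f)\to X\times_YZ$, which is a pullback of
$Z^I\to Z\times_YZ$, and of the projection $X\times_YZ\to Z$. It is therefore a
fibration if $X\to Y$ is. Conversely, if $q_f$ is a fibration, then so is
$P(f)\to Y$, and so is its retract $X\to Y$.
\end{proof}

The next statement is the equivalence extension property of
\cite[Theorem 3.4.1]{KL} and \cite{Sat}; see also \cite[Remark 2.19]{Cis14}. We
include a proof because we need the explicit formula.

\begin{prop}\label{prop:eep}
Let $j:Y\to Y'$ be a monomorphism, let $Z\to Y'$ and $X\to Y$ be fibrations, and let
$f:X\to Z_Y$ be a weak equivalence over $Y$. Put
$$X'=Z\times_{j_*j^*Z}j_*X\, .$$
Then $X'\to Y'$ is a fibration, and the projection $f':X'\to Z$ is a weak
equivalence whose restriction over $Y$ is $f$.
\end{prop}

\begin{proof}
The last assertion holds because $j^*j_*$ is the identity. A map $T\to X'$ consists
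of a map $T\to Z$ and of a lift along $f$ of its restriction $T_Y\to Z_Y$.

By Lemma \ref{lemma:criterion}, it suffices to show that $q_{f'}$ is a trivial
fibration. Consider a map $z:T\to Z$ and a lift $(x,\gamma):S\to P(f')$ of $z$ on a
subobject $S\subset T$. The restriction of $q_{f'}$ over $Y$ is the trivial
fibration $q_f$. We can thus extend the lift to $S\cup T_Y$, and assume that $S$
contains $T_Y$. As $d_1$ is a trivial fibration, $\gamma$ extends to a map
$\gamma':T\to Z^I$ with $d_1\gamma'=z$. The map $d_0\gamma':T\to Z$ and the
restriction $T_Y\to X$ of $x$ define a map $x':T\to X'$ which extends $x$. Then
$(x',\gamma')$ is the required lift.
\end{proof}

\begin{cor}\label{cor:fep}
If $Y\to Y'$ is a trivial cofibration, any fibration $X\to Y$ is the pullback of a
fibration $X'\to Y'$.
\end{cor}

\begin{proof}
Factor $X\to Y'$ into a trivial cofibration $X\to Z$ and a fibration $Z\to Y'$. By
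right properness, $Z_Y\to Z$ is a weak equivalence, hence so is $X\to Z_Y$. Apply
Proposition \ref{prop:eep}.
\end{proof}

\begin{paragr}\label{par:gluing}
A \emph{chain} is a well ordered sequence of monomorphisms which is continuous at
limit ordinals. A \emph{gluing diagram} $Y_\bullet$ is either a chain or a span
$Y_1\leftarrow Y_0\to Y_2$ in which $Y_0\to Y_1$ is a monomorphism. As all objects
are cofibrant, its colimit $Y$ is a homotopy colimit. For any map $X\to Y$, the
objects $X_i=X_{Y_i}$ form a gluing diagram with colimit $X$. Conversely, if
$X_\bullet\to Y_\bullet$ is a map of gluing diagrams with cartesian naturality
squares, then $X_i$ is the pullback of $\varinjlim X_\bullet$ to $Y_i$. This is clear
for sets, hence for presheaves, and it passes to sheaves because sheafification is
exact.
\end{paragr}

\begin{lemma}\label{lemma:trivglue}
Let $Y$ be the colimit of a gluing diagram $Y_\bullet$. A map $X\to Y$ is a trivial
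fibration if each $X_i\to Y_i$ is one.
\end{lemma}

\begin{proof}
Pulling back to the codomain of a given lifting problem, we are reduced to extending
to $Y$ a section of $X$ defined on a subobject $S\subset Y$. For a chain, we extend
it to the subobjects $S\cup Y_i$ by transfinite induction. For a span, $Y_2$ is a
subobject of $Y$. We first extend the section to $S\cup Y_2$, so that we may assume
that $S$ contains $Y_2$. Then $S_1=S\times_YY_1$ contains $Y_0$, and
$S=S_1\amalg_{Y_0}Y_2$. It remains to extend the induced section of $X_1$ from $S_1$
to $Y_1$, which is possible by assumption.
\end{proof}

\begin{prop}\label{prop:recognition}
Let $Y$ be the colimit of a gluing diagram $Y_\bullet$, let $Z\to Y$ be a fibration,
and let $f:X\to Z$ be a map. Assume that each $X_i\to Y_i$ is a fibration and that
each $f_i:X_i\to Z_i$ is a weak equivalence. Then $X\to Y$ is a fibration and $f$ is
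a weak equivalence.
\end{prop}

\begin{proof}
The object $Z$ is the colimit of the gluing diagram $Z_\bullet$. The pullback of
$q_f$ to $Z_i$ is $q_{f_i}$, which is a trivial fibration by
Lemma \ref{lemma:criterion}. Hence $q_f$ is a trivial fibration by
Lemma \ref{lemma:trivglue}, and we apply Lemma \ref{lemma:criterion} again.
\end{proof}

\begin{paragr}\label{par:descent}
Let $\E_\infty$ be the $\infty$-category obtained from $\E$ by inverting the weak
equivalences. It is presentable, its diagrams indexed by small categories can be
represented by diagrams in $\E$, and its limits and colimits are computed as homotopy
limits and colimits; see \cite[Chapter 7]{Cis19}. Colimits are universal in
$\E_\infty$, because $g^*$ is a left Quillen functor for each fibration $g$. By
\cite[Theorems 6.1.0.6 and 6.1.3.9]{Lurie}, $\E_\infty$ is therefore an
$\infty$-topos if and only if the following condition holds for all spans, and in
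that case it holds for all small diagrams.
\begin{itemize}
\item[(D)] If the naturality squares of $X_\bullet\to Y_\bullet$ are homotopy
cartesian, then so is the following square, for each $i$.
\end{itemize}
$$\xymatrix{
X_i\ar[r]\ar[d]&\operatorname{hocolim}X_\bullet\ar[d]\\
Y_i\ar[r]&\operatorname{hocolim}Y_\bullet}$$
\end{paragr}

\begin{thm}\label{thm:gluing}
The following conditions are equivalent.
\begin{itemize}
\item[(i)] The $\infty$-category $\E_\infty$ is an $\infty$-topos.
\item[(ii)] If $Y$ is the colimit of a gluing diagram $Y_\bullet$, a map $X\to Y$ is
a fibration as soon as each $X_i\to Y_i$ is one.
\item[(iii)] If $Y$ is the union of two subobjects $Y_1$ and $Y_2$, a map $X\to Y$ is
a fibration as soon as $X_1\to Y_1$ and $X_2\to Y_2$ are.
\end{itemize}
\end{thm}

\begin{proof}
Assume (i), and let $X\to Y$ be as in (ii). Factor it into a weak equivalence
$f:X\to Z$ and a fibration $Z\to Y$. The naturality squares of
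$X_\bullet\to Y_\bullet$ are pullbacks of fibrations, hence are homotopy cartesian.
The objects $X$ and $Y$ are the homotopy colimits of $X_\bullet$ and $Y_\bullet$. Thus
(D) says that each $f_i:X_i\to Z_i$ is a weak equivalence, and
Proposition \ref{prop:recognition} gives (ii).

Condition (iii) is the case of (ii) for the span
$Y_1\leftarrow Y_1\cap Y_2\to Y_2$.

Assume (iii), and let us check (D) for a map of spans. Up to weak equivalence, we may
assume that $Y_0\to Y_1$ and $Y_0\to Y_2$ are monomorphisms and that each
$X_i\to Y_i$ is a fibration. The maps $X_0\to (X_i)_{Y_0}$, $i=1,2$, are then weak
equivalences. By Proposition \ref{prop:eep}, we may replace $X_1$ and $X_2$ by weakly
equivalent fibrations so that these maps become isomorphisms. The colimits $X$ and $Y$
are now homotopy colimits, and $X_i=X_{Y_i}$ by \ref{par:gluing}. By (iii), the map
$X\to Y$ is a fibration. The squares of (D) are pullbacks of this fibration, hence are
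homotopy cartesian.
\end{proof}

\begin{cor}\label{cor:cover}
Assume that $\E_\infty$ is an $\infty$-topos, and let $Y$ be the union of a family of
subobjects $Y_i$. A map $X\to Y$ which is a fibration over each $Y_i$ is a fibration.
In particular, fibrations are stable under coproducts in the category of arrows.
\end{cor}

\begin{proof}
Well order the family and argue by induction on its partial unions, using (iii) at
successor stages and (ii) at limit stages.
\end{proof}

\section{Construction of the universes}

\begin{paragr}\label{par:size}
A sheaf is \emph{$\lambda$-generated} if it is the sheaf associated with a presheaf
which has at most $\lambda$ sections in all. An infinite cardinal $\lambda$ is a
\emph{bound} for the model structure if $A$ has at most $\lambda$ arrows and there is
a generating set $J$ of trivial cofibrations with $\lambda$-generated codomains. Every
large enough cardinal is a bound. We fix $\lambda$ and $J$.

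An infinite regular cardinal $\kappa$ is \emph{admissible} if $\mu^\lambda<\kappa$ for
all $\mu<\kappa$. Examples are the cardinals $(2^\nu)^+$ for $\nu\geq\lambda$, and the
inaccessible cardinals greater than $\lambda$. We fix an admissible $\kappa$. A map
$X\to Y$ is \emph{$\kappa$-small}, or simply \emph{small}, if all the fibers of the
maps $X(a)\to Y(a)$, for $a$ in $A$, have fewer than $\kappa$ elements. An object $X$
is small if $X\to 1$ is.
\end{paragr}

\begin{lemma}\label{lemma:size}
\begin{itemize}
\item[(a)] Subobjects and quotients of $\lambda$-generated objects are
$\lambda$-generated. Up to isomorphism, there are at most $2^\lambda$ monomorphisms with
$\lambda$-generated codomain. A map from a $\lambda$-generated object to the union of a
chain of regular length $>\lambda$ factors through a member of the chain.
\item[(b)] The $\lambda$-generated objects are small, and so is any colimit of fewer than
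$\kappa$ small objects. There are fewer than $\kappa$ maps from a $\lambda$-generated
object to a small one.
\item[(c)] Small maps are stable under pullback, under composition, and under $j_*$ for
$j$ a monomorphism. A map with small codomain is small if and only if its domain is small.
A map $X\to Y$ is small if its pullbacks along a jointly epimorphic family $Y_i\to Y$ are.
\item[(d)] If $\kappa$ is inaccessible, small maps are stable under $g_*$ for $g$ small.
\end{itemize}
\end{lemma}

\begin{proof}
Let $X$ be associated with a presheaf $P$. A subobject of $X$ is associated with its
preimage in $P$, and a quotient of $X$ with the image of $P$. There are at most
$2^\lambda$ inclusions between presheaves with at most $\lambda$ sections, up to
isomorphism. A matching family for a covering sieve has at most $\lambda$ members. Hence
unions of chains of regular length $>\lambda$ are computed in presheaves, and $X$ has at
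most $\mu^\lambda$ sections if $P$ has at most $\mu\geq2$. This gives (a) and (b).

For (c), we use the regularity of $\kappa$ and the fact that a product of at most
$\lambda$ cardinals $<\kappa$ is $<\kappa$. For a monomorphism $j:Y\to Y'$, the fiber of
$j_*X$ over a section $y$ embeds in the product of the fibers of $X$ over those
restrictions of $y$ which lie in $Y$. In the last assertion, the fiber of $X$ over $y$
embeds in the product of the fibers over the restrictions of $y$ along a covering sieve
on which $y$ lifts to the objects $Y_i$. In (d), each fiber of $g_*X$ embeds in a product
of fewer than $\kappa$ fibers of $X$.
\end{proof}

In particular, the fibration $X'\to Y'$ of Proposition \ref{prop:eep} is small when
$X\to Y$ and $Z\to Y'$ are, since $X'$ is a subobject of $Z\times_{Y'}j_*X$. Note also
that any monomorphism is the composite of a chain in which each member is obtained from
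the previous one by adding a $\lambda$-generated subobject, such as the image of a section.

\begin{definition}\label{def:universe}
A \emph{$\kappa$-universe} is a small fibration $\pi:\UU\to U$, with $U$ fibrant, which
has the following \emph{realignment property}. For any monomorphism $Y\to Y'$ and any small
fibration $X\to Y'$, each cartesian square from $X_Y\to Y$ to $\pi$ extends to a cartesian
square from $X\to Y'$ to $\pi$.
$$\xymatrix{
X_Y\ar[r]\ar[d]\ar@/^1.1pc/[rr]&X\ar[d]\ar@{..>}[r]&\UU\ar[d]^\pi\\
Y\ar[r]\ar@/_1.1pc/[rr]&Y'\ar@{..>}[r]&U}$$
\end{definition}

Taking $Y$ empty, we see that the small fibrations are exactly the pullbacks of $\pi$.

\begin{paragr}\label{par:eq}
Let us recall the object of equivalences. For a fibration $p:P\to Z$, let $C(p)$ be the
direct image of $P^I\to P\times_ZP$ along the first projection $P\times_ZP\to P$, seen as
an object over $Z$ through $p$. The map $C(p)\to Z$ is a fibration, and it is a trivial
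fibration if $p$ is. A section of it consists of a section $\sigma$ of $p$ and a homotopy
over $Z$ from $\sigma p$ to the identity, so that it exists only if $p$ is a trivial
fibration.

For a map $f:X\to Z$ between fibrations over $Y$, let $E(f)$ be the direct image of
$C(q_f)$ along $Z\to Y$. This is the usual type expressing that $f$ has contractible
fibers. The map $E(f)\to Y$ is a fibration, and its formation commutes with base change.
By Lemma \ref{lemma:criterion}, it has the following property.
\begin{itemize}
\item[(E)] If $E(f)\to Y$ has a section, then $f$ is a weak equivalence. If $f$ is a weak
equivalence, then $E(f)\to Y$ is a trivial fibration.
\end{itemize}
The internal Hom $\sHom_Y(X,Z)\to Y$ is a fibration. Applying $E$ to the universal map over
it, we get a fibration $\Eq_Y(X,Z)\to\sHom_Y(X,Z)$.

For a fibration $\pi:\UU\to U$ with $U$ fibrant, consider the fibration
$$(s,t):\Eq(\pi)=\Eq_{U\times U}(\UU\times U,U\times\UU)\longrightarrow U\times U\, .$$
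A map $Y\to\Eq(\pi)$ consists of two maps $u,v:Y\to U$, a map $f:u^*\UU\to v^*\UU$ over $Y$,
and a section of $E(f)$. By (E), the identity of $\UU$ gives a map $U\to\Eq(\pi)$ which is a
section of both $s$ and $t$. The fibration $\pi$ is \emph{univalent} if this map is a weak
equivalence. Equivalently, $s$ is a trivial fibration; equivalently, $t$ is one.
\end{paragr}

\begin{prop}\label{prop:univalent}
Any $\kappa$-universe is univalent.
\end{prop}

\begin{proof}
Consider a lifting problem for $t$ against a monomorphism $Y\to Y'$. It consists of maps
$v:Y'\to U$ and $u:Y\to U$, a map $f:u^*\UU\to(v^*\UU)_Y$, and a section of $E(f)$. By (E),
$f$ is a weak equivalence. Proposition \ref{prop:eep} extends it to a weak equivalence
$f':X'\to v^*\UU$, with $X'\to Y'$ a small fibration. By realignment, $u$ extends to a map
$u':Y'\to U$, and the identity of $u^*\UU$ extends to an isomorphism $X'\cong u'^*\UU$.
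Finally, the section of $E(f)$ extends to a section of $E(f')$, by (E).
\end{proof}

\begin{prop}\label{prop:existence}
If $\E_\infty$ is an $\infty$-topos, there exists a $\kappa$-universe.
\end{prop}

\begin{proof}
We construct small fibrations $\pi_\alpha:\UU_\alpha\to U_\alpha$ for $\alpha\leq\lambda^+$,
such that the $U_\alpha$ form a chain and $\pi_\alpha$ is the restriction of $\pi_\beta$ for
$\alpha<\beta$. We start with $U_0$ empty, and we take unions at limit stages.

Assume $\pi_\alpha$ is given. Consider all the data consisting of a monomorphism
$S_k\to T_k$ with $\lambda$-generated codomain, a small fibration $X_k\to T_k$, and a
cartesian square from $(X_k)_{S_k}\to S_k$ to $\pi_\alpha$. As each $X_k$ is small, these data
form a set up to isomorphism. Taking coproducts over this set, we put
$$U_{\alpha+1}=U_\alpha\amalg_{\coprod S_k}\coprod T_k\, ,\qquad
\UU_{\alpha+1}=\UU_\alpha\amalg_{\coprod (X_k)_{S_k}}\coprod X_k\, .$$
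By \ref{par:gluing}, the pullbacks of $\pi_{\alpha+1}$ to $U_\alpha$ and to $\coprod T_k$ are
$\pi_\alpha$ and $\coprod X_k\to\coprod T_k$. The latter is a fibration by
Corollary \ref{cor:cover}. Hence $\pi_{\alpha+1}$ is a fibration by Theorem \ref{thm:gluing},
and it is small by Lemma \ref{lemma:size}(c). The same two results apply at limit stages.

Let $\pi:\UU\to U$ be $\pi_{\lambda^+}$. If $S\to T$ is a monomorphism with $T$
$\lambda$-generated, any map $S\to U$ factors through some $U_\alpha$ with
$\alpha<\lambda^+$. So $\pi$ has the realignment property for $S\to T$, by construction. It
then has this property for $Y\to Y\cup T$ whenever $T$ is $\lambda$-generated: we extend the
given square from $Y\cap T$ to $T$, and we glue. The case of an arbitrary monomorphism follows
by transfinite induction.

It remains to prove that $U$ is fibrant. Let $Y\to Y'$ be in $J$, let $u:Y\to U$ be a map, and
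put $X=u^*\UU$. The objects $X$ and $Y'$ are small. Factor $X\to Y'$ into a trivial cofibration
$X\to Z$ and a fibration $Z\to Y'$ by the small object argument for $J$, in $\lambda^+$ steps.
By Lemma \ref{lemma:size}, we may assume that $J$ has at most $2^\lambda$ elements, and each step
attaches fewer than $\kappa$ small objects. As $\lambda^+\leq2^\lambda<\kappa$, the object $Z$ is
small. The proof of Corollary \ref{cor:fep} thus extends $X\to Y$ to a \emph{small} fibration
over $Y'$. By realignment, $u$ extends to $Y'$.
\end{proof}

\begin{thm}\label{thm:main}
For any Cisinski model structure on a topos $\E$, with bound $\lambda$, the following
conditions are equivalent.
\begin{itemize}
\item[(i)] The model structure is right proper and $\E_\infty$ is an $\infty$-topos.
\item[(ii)] There are dependent products, and there is a univalent $\kappa$-universe for every
admissible cardinal $\kappa$.
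\item[(iii)] There are dependent products, and any two fibrations are pullbacks of a single
univalent fibration between fibrant objects.
\end{itemize}
\end{thm}

\begin{proof}
Each condition includes right properness, by \ref{par:setting}.
Propositions \ref{prop:univalent} and \ref{prop:existence} show that (i) implies (ii).
Condition (ii) implies (iii), since there are arbitrarily large admissible cardinals.

Assume (iii), and let us check condition (iii) of Theorem \ref{thm:gluing}. Let $X\to Y$ be a
map which is a fibration over two subobjects $Y_1$ and $Y_2$ covering $Y$, and put
$Y_0=Y_1\cap Y_2$. Choose a univalent fibration $\pi:\UU\to U$ with $U$ fibrant, together with
maps $u_i:Y_i\to U$ and isomorphisms $\varphi_i:X_i\to u_i^*\UU$ for $i=1,2$. By (E), the
isomorphism $\varphi_1\varphi_2^{-1}$ over $Y_0$ gives a map $Y_0\to\Eq(\pi)$ whose composites
with $s$ and $t$ are the restrictions of $u_2$ and $u_1$. As $s$ is a trivial fibration, this map
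extends to a map $Y_2\to\Eq(\pi)$ whose composite with $s$ is $u_2$. We obtain a map
$v_2:Y_2\to U$ and a weak equivalence $X_2\to v_2^*\UU$ over $Y_2$, which agree over $Y_0$ with
$u_1$ and $\varphi_1$. These glue to a map $v:Y\to U$ and a map $X\to v^*\UU$ over $Y$. By
Proposition \ref{prop:recognition}, $X\to Y$ is a fibration.
\end{proof}

\begin{cor}\label{cor:typetheory}
Assume that these conditions hold. For each inaccessible cardinal $\kappa>\lambda$, there is a
univalent $\kappa$-universe $\UU_\kappa\to U_\kappa$. The fibrations it classifies are stable
under dependent sums, dependent products and path objects. It can be chosen so that
$U_\kappa\to1$ is classified by $U_{\kappa'}$ for every inaccessible $\kappa'>\kappa$.
\end{cor}

\begin{proof}
Stability follows from Lemma \ref{lemma:size}(c) and (d), as $I$ is small. By
Lemma \ref{lemma:size} applied to $\kappa'$, all the objects constructed in the proof of
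Proposition \ref{prop:existence} are $\kappa'$-small.
\end{proof}

These are the inputs of the coherence theorems of \cite{KL,LW} and \cite[Appendix A]{Sh19}. Thus
$\E$ interprets intensional type theory with dependent sums and products, identity types, and a
univalent universe for each inaccessible cardinal greater than $\lambda$.

\begin{example}
Joyal's model structure on the simplicial objects of any Grothendieck topos is a proper Cisinski
model structure, Quillen equivalent to the local model structure on simplicial presheaves
\cite{Jar}. It presents an $\infty$-topos by \cite[Proposition 6.5.2.14]{Lurie}. Hence simplicial
\emph{sheaves} on any site have strict univalent universes.
\end{example}

\section{Local test categories}

\begin{paragr}\label{par:test}
Let $A$ be a local test category \cite{Mal}. The \emph{Grothendieck model structure} on $\pref A$
is the Cisinski model structure whose weak equivalences are the maps $X\to Y$ such that
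$\nerf(A/X)\to\nerf(A/Y)$ is a weak homotopy equivalence, where $\nerf(A/X)$ is the nerve of the
category of elements of $X$. It exists and is proper by
\cite[Corollaire 4.2.18, Th\'eor\`eme 4.4.30]{Cis06}. It is Quillen equivalent to the locally
constant model structure on simplicial presheaves, and thus presents the $\infty$-topos of local
systems of homotopy types on $\nerf A$; see \cite[1.2 and the proof of Proposition 1.1]{Cis14}.
None of these facts requires $A$ to be elegant.
\end{paragr}

\begin{thm}\label{thm:test}
Let $\lambda$ be an infinite cardinal and $A$ any local test category with at most $\lambda$
arrows. Let $\kappa$ be an infinite regular cardinal such that $\mu^\lambda<\kappa$ for all
$\mu<\kappa$. Then the Grothendieck model structure on $\pref A$ has a univalent $\kappa$-universe.
Moreover, Corollary \ref{cor:typetheory} holds for all inaccessible cardinals greater than $\lambda$.
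\end{thm}

\begin{proof}
By Theorem \ref{thm:main}, we only have to check that $\lambda$ is a bound. This is the usual
bounded cofibration argument. The functor $\Phi(X)=\nerf(A/X)$ preserves monomorphisms and filtered
unions, and $\Phi(X)$ has at most $\lambda$ simplices if $X$ has at most $\lambda$ sections.

Let $K\subset L$ be a trivial cofibration, and let $L_0\subset L$ have at most $\lambda$ sections.
The relative homotopy sets of the pair $(\Phi(L_0),\Phi(K\cap L_0))$, in all degrees $n\geq0$ and at
all vertices, have at most $\lambda$ elements in all. Each of them becomes trivial in the pair
$(\Phi(L),\Phi(K))$, and does so after finitely many sections are added to $L_0$. Hence they all
become trivial for some $L_1\supset L_0$ with at most $\lambda$ sections. Iterating, we get a union
$L'=\bigcup_nL_n$ with at most $\lambda$ sections such that $K\cap L'\to L'$ is a weak equivalence.
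The inclusion $K\to K\cup L'$ is a pushout of this map, and $K\cup L'\to L$ is again a trivial
cofibration. By transfinite induction, $K\to L$ is a composite of pushouts of trivial cofibrations
whose codomains have at most $\lambda$ sections.
\end{proof}

\begin{example}
The theorem applies to all the cube categories of Buchholtz and Morehouse \cite{BM}, including the
symmetric, Dedekind and De Morgan ones. It also applies to the category of non-empty finite sets and
to Connes's cyclic category \cite[Chapitre 8]{Cis06}, and to the category of trees \cite{ACM}. The
six categories just named have non-trivial automorphisms, so they are not Reedy categories. They are
countable, so that $\kappa=(2^{\aleph_0})^+$ is already admissible. For symmetric or De Morgan cubes,
the Grothendieck model structure differs from the one attached to the constructive cubical model,
which does not present homotopy types; see \cite[\S1.4]{ACCRS}.
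\end{example}

The condition on $\kappa$ cannot be weakened, even for elegant test categories.

\begin{prop}\label{prop:sharp}
Let $\lambda$ and $\kappa$ be infinite cardinals such that $\mu^\lambda\geq\kappa$ for some
$\mu<\kappa$. There is an Eilenberg-Zilber test category $A$ with $\lambda$ arrows, and a
$\kappa$-small fibration in $\pref A$, which is not a pullback of any $\kappa$-small fibration with
fibrant codomain.
\end{prop}

\begin{proof}
Let $B$ be the ordered set with a least element $w$, a greatest element $b$, and $\lambda$ pairwise
incomparable elements $v_i$ between them. Put $A=\Delta\times B$. As $B$ is direct, $A$ is an
Eilenberg-Zilber category. As $\nerf B$ is contractible, $A$ is a test category \cite[\S1.5]{Mal}. We
see presheaves on $A$ as functors from $B^{\mathit{op}}$ to simplicial sets. The terminal presheaf $1$
is represented by $([0],b)$. Let $Y\subset1$ be the subobject which is empty at $b$ and is a point
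elsewhere. The nerve of $A/Y=\Delta\times(B\setminus\{b\})$ is contractible, so that $Y\to1$ is a
trivial cofibration.

Let $M$ be a set of cardinal $\mu$, and $EM$ the simplicial set with $(EM)_n=M^{n+1}$. Define $X$ by
$X_b=\emptyset$, $X_{v_i}=EM$ and $X_w=\Delta_0$. For $T$ over $Y$, a map $T\to X$ is just a family of
functions from the vertices of $T_{v_i}$ to $M$. Hence $X\to Y$ is a $\kappa$-small trivial fibration
with $\mu^\lambda$ sections.

Assume that it is the pullback of a $\kappa$-small fibration along a map $Y\to U$, with $U$ fibrant.
Extending this map to $1$, we get a fibrant $\kappa$-small object $X'$ with $X'_Y=X$. Each section
$Y\to X$ extends to a map $1\to X'$. So $X'([0],b)$ has at least $\mu^\lambda\geq\kappa$ elements, a
contradiction.
\end{proof}

\begin{rem}
In \cite[Theorems 3.12 and 3.14]{Cis14}, the universe is cut out of the Hofmann-Streicher universe,
using that a map is a fibration when its pullbacks to representable presheaves are. This property
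fails for general local test categories. Let $G$ be a non-trivial group and $A=\Delta\times G$, so that
$\pref A$ is the category of simplicial $G$-sets. The map $EG\to1$ is a weak equivalence, and its
pullbacks to representable presheaves are trivial fibrations. It has no section, so it is not a
fibration. Corollary \ref{cor:cover} gives the form of locality which always holds: it suffices to test
over the \emph{images} of the maps from representable presheaves.
\end{rem}

\section{Higher inductive types}

In this section, $\E$ has any right proper Cisinski model structure with bound $\lambda$, and
$\kappa>\lambda$ is inaccessible. We fix an object $\Gamma$, to be thought of as the context of
parameters.

\begin{paragr}\label{par:signature}
A \emph{shape} is a monomorphism $K\to L$ between small objects such that
$K\times T\cup L\times S\to L\times T$ is a trivial cofibration for each trivial cofibration $S\to T$.
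Examples are $\emptyset\to1$, $\partial I\to I$, and the pushout-products $\partial I^n\to I^n$.

A \emph{polynomial} is given by a small fibration $C\to\Gamma$ and small fibrations
$B_1,\dots,B_m\to C$, with $m\geq0$. For each $Y\to\Gamma$, it defines an endofunctor $F$ of $\E/Y$,
namely
$$F(X)=\sum_{c:C}\ \prod_{i=1}^mX^{B_i(c)}\, .$$
That is, $F(X)$ is the fiber product over $C_Y$ of the objects $\sHom_{C_Y}((B_i)_Y,C_Y\times_YX)$. This
functor commutes with base change and preserves monomorphisms. If $X\to Y$ is a fibration, or is small,
then so is $F(X)\to Y$.

A \emph{signature} is a finite list of constructors. We define constructors and \emph{algebras} together,
by induction. For the empty list, an algebra over $Y\to\Gamma$ is any object of $\E/Y$. A new
\emph{constructor} consists of a polynomial $F$, a shape $K\to L$, and maps
$$\beta_X:K\times F(X)\to X$$
over $Y$, given for all $Y\to\Gamma$ and all algebras $X$ over $Y$ for the previous constructors. These
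maps must be natural in $X$ and compatible with base change. An algebra for the longer list is such an
$X$ with an extension of $\beta_X$ to a map $\omega_X:L\times F(X)\to X$ over $Y$. Morphisms of algebras
are the maps which commute with all the operations $\omega$. This is the notion of cell monad with
finitely many cells of Lumsdaine and Shulman \cite{LS}, described through its algebras and without
simplicial enrichment. We fix a signature.
\end{paragr}

\begin{definition}
A \emph{fibration of algebras} is a morphism of algebras which is a fibration in $\E$. An algebra $H$ over
$Y$ is \emph{inductive} if $H\to Y$ is a fibration and each fibration of algebras $E\to H$ has a section
which is a morphism of algebras. It is \emph{stably inductive} if all its base changes are inductive.
\end{definition}

The section is the elimination rule, and its compatibility with the operations gives the judgmental
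computation rules. Stably inductive algebras are the weakly stable typal initial algebras of \cite{LS}.

\begin{example}
For small fibrations $C_0,C_1,C_2$ over $\Gamma$ and maps $C_1\leftarrow C_0\to C_2$, the homotopy pushout
has two constructors of shape $\emptyset\to1$, with constant polynomials $C_1$ and $C_2$, and one of shape
$\partial I\to I$, with constant polynomial $C_0$. The propositional truncation of $C$ has a constructor of
shape $\emptyset\to1$ with constant polynomial $C$, and one of shape $\partial I\to I$ with
$F(X)=X\times_YX$, where $\beta$ is given by the two projections. The natural numbers and $W$-types only
use the shape $\emptyset\to1$. Higher truncations and localizations are treated in \cite{LS}.
\end{example}

\begin{lemma}\label{lemma:algebras}
Limits of algebras over $Y$ are computed in $\E/Y$. A subobject of an algebra which is stable under the
operations is a subalgebra. Algebra structures glue along coverings of $Y$ by subobjects. For
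$g:Y'\to Y$, the adjunction $(g^*,g_*)$ lifts to algebras.
\end{lemma}

\begin{proof}
We argue by induction on the number of constructors. The new operation on a limit is defined by its
composites with the projections. On a subobject it is defined by restriction, and over a covering by
gluing. On $g_*X$, it is adjoint to the map
$$L\times F(g^*g_*X)\to L\times F(X)\xrightarrow{\ \omega_X\ }X$$
induced by the counit. In each case the operation extends $\beta$, because $\beta$ is natural and
compatible with base change. A map $X'\to g_*X$ commutes with the new operation if and only if its adjoint
does.
\end{proof}

We have $X^I=g_*g^*X$ for $g:I\times Y\to Y$. Hence, if $f$ is a morphism of algebras, then $P(f)$ is an
algebra and $i_f$ and $q_f$ are morphisms. Likewise, the construction of Proposition \ref{prop:eep} takes
place in algebras.

\begin{paragr}\label{par:operations}
For an algebra $M$ and a map $X\to M$, let $X^+$ be the partial map classifier of $X$ in $\E/M$. A map
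$T\to X^+$ consists of a map $T\to M$, a subobject $R\subset T$, and a lift $R\to X$. There is a natural
monomorphism $X\to X^+$, the map $X^+\to M$ is a trivial fibration, and the construction commutes with base
change. It is the standard way to factor maps compatibly with pullbacks; see \cite{GS}.

We will equip algebras $X$ over $Y$ with some of the following extra operations.
\begin{itemize}
\item[(O1)] A choice of fillers for all lifting problems of $X\to Y$ against $J$.
\item[(O2)] A map $I\times X\to X$.
\item[(O3)] A retraction $X^+\to X$ over $M$, where $X$ is given a morphism to a fixed algebra $M$ with
$M\to Y$ small.
\end{itemize}
The \emph{closure} of a subobject $S\subset X$ is the least subobject which contains $S$ and is stable under
the operations $\omega$ and the chosen extra operations.
\end{paragr}

\begin{lemma}\label{lemma:closure}
The closure of $S$ is small if $Y$ and $S$ are. For any $Y$, the category of algebras over $Y$ equipped with
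\emph{(O1)} has an initial object, and so does the category of those equipped with \emph{(O3)}. The initial
object is the closure of its empty subobject.
\end{lemma}

\begin{proof}
Let $\theta(S)$ be the union of $S$ with the images of all the operations applied to $S$. Choose a regular
cardinal $\nu>\lambda$ greater than the number of sections of each of the objects $(B_i)_Y$ in the signature.
An input of an operation involves fewer than $\nu$ sections of $X$. So $\theta$ commutes with unions of chains
of length $\nu$, and the closure of $S$ is the $\nu$-th iterate $\theta^\nu(S)$. The size of $\theta(S)$, and
hence that of the closure, is bounded in terms of the size of $S$ independently of $X$. If $Y$ is small, we can
take $\nu<\kappa$, and $\theta$ preserves small subobjects by Lemma \ref{lemma:size}. This proves the first
assertion.

In the two categories, morphisms are required to preserve all the operations. Both are complete, with limits
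computed in $\E/Y$ and in $\E/M$ respectively. The closures of empty subobjects form a weakly initial set, up to
isomorphism. Freyd's theorem thus gives an initial object. The inclusion of the closure of its empty subobject
has a section, hence is invertible.
\end{proof}

The next proposition adapts the argument of \cite{LS}, which is written for simplicial model categories.

\begin{prop}\label{prop:largehit}
There exists a stably inductive algebra $H$ over $\Gamma$.
\end{prop}

\begin{proof}
Let $H$ be the initial algebra over $\Gamma$ equipped with (O1). Then $H\to\Gamma$ is a fibration. Given a
fibration of algebras $E\to H$, we can choose fillers for $E$ above those of $H$, and initiality gives a section.
So $H$ is inductive. It now suffices to show that, if $H$ is any inductive algebra over some $Y'$, and if
$g:Y\to Y'$ is a fibration or a trivial cofibration, then $H_Y$ is inductive. Let $E\to H_Y$ be a fibration of
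algebras.

If $g$ is a fibration, then $g_*E\to g_*g^*H$ is a fibration of algebras. Its pullback along the unit
$H\to g_*g^*H$ has a section, whose adjoint is a section of $E\to H_Y$.

If $g$ is a trivial cofibration, then so is $H_Y\to H$. By Corollary \ref{cor:fep}, $E\to H_Y$ extends to a
fibration $E'\to H$. We extend the operations from $E$ to $E'$ one at a time, so that they commute with the map to
$H$. Assume this is done for the constructors before $(F,K\to L,\beta)$. As $F(E')\to Y'$ is a fibration,
$F(E)\to F(E')$ is a trivial cofibration. We define $\omega_{E'}$ as a lift in the square
$$\xymatrix@C=4em{
K\times F(E')\cup L\times F(E)\ar[r]^(.68){(\beta_{E'},\,\omega_E)}\ar[d]&E'\ar[d]\\
L\times F(E')\ar[r]\ar@{..>}[ur]&H}$$
whose lower map is induced by $\omega_H$, and whose left map is a trivial cofibration because $K\to L$ is a shape.
In the end, $E'\to H$ is a fibration of algebras. It has a section, which we restrict to $Y$.
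\end{proof}

The fibration $H\to\Gamma$ need not be small when $\Gamma$ is large. We correct this in two steps.

\begin{prop}\label{prop:smallmodel}
There is an algebra $M$ over $\Gamma$ such that $M\to\Gamma$ is a small fibration, together with a morphism of
algebras $M\to H$ which is a weak equivalence.
\end{prop}

\begin{proof}
We first show that, if $T\to\Gamma$ has small domain, then any small subobject $R$ of $H_T$ is contained in a small
subalgebra $N$ such that $N\to T$ is a fibration and $N\to H_T$ is a weak equivalence. Choose fillers (O1) for $H_T$,
and let $\iota:N_0\to H_T$ be the closure of $R$. Then $N_0$ is small and $N_0\to T$ is a fibration. Hence
$q_\iota:P(\iota)\to H_T$ is a fibration of algebras. As $H_T$ is inductive, $q_\iota$ has a section. This gives a
map $r:H_T\to N_0$ and a homotopy $h:I\times H_T\to H_T$ from $\iota r$ to the identity. Let $N$ be the closure of
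$N_0$ under the operations $\omega$, the fillers, and $h$. It is small, and $N\to T$ is a fibration. As $h$ restricts
to $N$, the map $r$ is a homotopy inverse of the inclusion $N\to H_T$. This proves the claim.

Now write $\Gamma$ as the union of a chain $(\Gamma_\alpha)$, with $\Gamma_0$ empty, in which $\Gamma_{\alpha+1}$ is
the union of $\Gamma_\alpha$ and of a $\lambda$-generated subobject. We construct $M_\alpha\to H_{\Gamma_\alpha}$ with
the required properties over $\Gamma_\alpha$, compatibly with restriction.

Let $\Gamma_{\alpha+1}=\Gamma_\alpha\cup T$ with $T$ $\lambda$-generated, and put $S=\Gamma_\alpha\cap T$. The object
$(M_\alpha)_S$ is small. Choose $N\subset H_T$ as above, containing its image. The maps $(M_\alpha)_S\to H_S$ and
$N_S\to H_S$ are weak equivalences by Lemma \ref{lemma:criterion}, hence so is $(M_\alpha)_S\to N_S$.
Proposition \ref{prop:eep} extends the latter to a weak equivalence of algebras $M'\to N$, with $M'\to T$ a small
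fibration. We glue $M_\alpha$ and $M'$ to an algebra $M_{\alpha+1}$ with a morphism to $H_{\Gamma_{\alpha+1}}$. At limit
stages we take unions. In both cases, the required properties follow from Proposition \ref{prop:recognition} and
Lemma \ref{lemma:size}(c).
\end{proof}

\begin{thm}\label{thm:hit}
Every signature over $\Gamma$ has a stably inductive algebra $Q$ such that $Q\to\Gamma$ is $\kappa$-small. In particular,
if $\E_\infty$ is an $\infty$-topos, then $Q\to\Gamma$ is a pullback of the universe $\UU_\kappa\to U_\kappa$.
\end{thm}

\begin{proof}
Let $M\to H$ be as above. For $g:Y\to\Gamma$, let $\D(Y)$ be the category of algebras $X$ over $Y$ equipped with a morphism
$X\to M_Y$ and a retraction $X^+\to X$ over $M_Y$. Let $Q$ be the initial object of $\D(\Gamma)$. The map $Q\to M$ is a
retract of $Q^+\to M$, hence a trivial fibration. Thus $Q\to\Gamma$ is a fibration. By Lemma \ref{lemma:criterion}, the
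morphism $w:Q_Y\to H_Y$ is a weak equivalence for every $Y$.

The base change functor $\D(\Gamma)\to\D(Y)$ has a right adjoint. Indeed, write $\bar g:M_Y\to M$ for the projection. For $X$
in $\D(Y)$, the object $\bar g_*X=M\times_{g_*M_Y}g_*X$ is an algebra by Lemma \ref{lemma:algebras}. We give it the retraction
adjoint to $(\bar g^*\bar g_*X)^+\to X^+\to X$. A map to $\bar g_*X$ then commutes with the retractions if and only if its
adjoint does. It follows that $Q_Y$ is initial in $\D(Y)$. By Lemma \ref{lemma:closure}, $Q_Y$ is small whenever $Y$ is. Hence
$Q\to\Gamma$ is small, by Lemma \ref{lemma:size}(c).

Next, any morphism of algebras $E\to Q_Y$ which is a \emph{trivial} fibration has a section in algebras. To see this, choose a
lift in the square
$$\xymatrix{
E\ar@{=}[rr]\ar[d]&&E\ar[d]\\
E^+\ar[r]\ar@{..>}[urr]&Q_Y^+\ar[r]&Q_Y}$$
This makes $E\to Q_Y$ a morphism of $\D(Y)$, and we use initiality.

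Finally, let $e:E\to Q_Y$ be any fibration of algebras. The projection $H_Y\times_YE\to H_Y$ is a fibration of algebras, and
$H_Y$ is inductive, so there is a morphism $\varphi:H_Y\to E$. The pullback of $H_Y^I\to H_Y\times_YH_Y$ along $(we\varphi,1)$ is
also a fibration of algebras over $H_Y$. It has a section, so that $we\varphi$ is homotopic to the identity. Therefore $e\varphi$
is a weak equivalence. By Lemma \ref{lemma:criterion}, the morphism $eq_\varphi:P(\varphi)\to Q_Y$ is a fibration, and it is a weak
equivalence because $eq_\varphi i_\varphi=e\varphi$. It thus has a section $\sigma$ in algebras, and $q_\varphi\sigma$ is a section
of $e$. So $Q_Y$ is inductive.
\end{proof}

\begin{rem}
Take for $\Gamma$ the object of parameters of a higher inductive type, built from $U_\kappa$. For pushouts, this is the object which
classifies spans of small fibrations. A classifying map $\Gamma\to U_\kappa$ of $Q$ is then a code for this type. This is the closure
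property asked for in \cite{LS,Sh19}. It was known in the cubical models, where filling operations can be built into the constructors
compatibly with substitution \cite{CHM}. The theorem applies in particular to Shulman's type-theoretic model toposes, hence to a
presentation of every $\infty$-topos. There the maps $\partial\Delta_n\otimes1\to\Delta_n\otimes1$ are shapes as well, for $\kappa$
large enough. As in \cite{LS}, the boundaries $\beta$ must be strictly natural, so we do not treat constructors whose boundaries use
operations such as concatenation of paths.
\end{rem}

\begin{rem}
Two questions remain. Right properness enters Theorem \ref{thm:main} through dependent products, and we do not know whether the
existence of $\kappa$-universes for arbitrarily large $\kappa$ already implies it. Our construction also avoids, and does not answer,
the question of \cite[Remark 3.16]{Cis14}: for an elegant local test category, are the trivial cofibrations generated by those with
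representable codomain?
\end{rem}

\begin{thebibliography}{ACCRS24}

\bibitem[ACM19]{ACM}
D.~Ara, D.-C. Cisinski and I.~Moerdijk, The dendroidal category is a test category,
\emph{Math. Proc. Cambridge Philos. Soc.} \textbf{167} (2019).

\bibitem[ACCRS24]{ACCRS}
S.~Awodey, E.~Cavallo, T.~Coquand, E.~Riehl and C.~Sattler, The equivariant model
structure on cartesian cubical sets, arXiv:2406.18497.

\bibitem[BM17]{BM}
U.~Buchholtz and E.~Morehouse, Varieties of cubical sets, in \emph{Relational and
algebraic methods in computer science}, Lecture Notes in Comput. Sci. 10226, Springer, 2017.

\bibitem[CS22]{CS}
E.~Cavallo and C.~Sattler, Relative elegance and cartesian cubes with one connection,
arXiv:2211.14801.

\bibitem[Cis06]{Cis06}
D.-C. Cisinski, \emph{Les pr\'efaisceaux comme mod\`eles des types d'homotopie},
Ast\'erisque 308, Soc. Math. France, 2006.

\bibitem[Cis14]{Cis14}
D.-C. Cisinski, Univalent universes for elegant models of homotopy types, arXiv:1406.0058.

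\bibitem[Cis19]{Cis19}
D.-C. Cisinski, \emph{Higher categories and homotopical algebra}, Cambridge University
Press, 2019.

\bibitem[CHM18]{CHM}
T.~Coquand, S.~Huber and A.~M\"ortberg, On higher inductive types in cubical type theory,
arXiv:1802.01170.

\bibitem[GS17]{GS}
N.~Gambino and C.~Sattler, The Frobenius condition, right properness, and uniform
fibrations, \emph{J. Pure Appl. Algebra} \textbf{221} (2017).

\bibitem[GK17]{GK}
D.~Gepner and J.~Kock, Univalence in locally cartesian closed $\infty$-categories,
\emph{Forum Math.} \textbf{29} (2017).

\bibitem[GSS22]{GSS}
D.~Gratzer, M.~Shulman and J.~Sterling, Strict universes for Grothendieck topoi,
arXiv:2202.12012.

\bibitem[Jar15]{Jar}
J.~F. Jardine, \emph{Local homotopy theory}, Springer, 2015.

\bibitem[KL21]{KL}
K.~Kapulkin and P.~L. Lumsdaine, The simplicial model of univalent foundations (after
Voevodsky), \emph{J. Eur. Math. Soc.} \textbf{23} (2021).

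\bibitem[LS20]{LS}
P.~L. Lumsdaine and M.~Shulman, Semantics of higher inductive types,
\emph{Math. Proc. Cambridge Philos. Soc.} \textbf{169} (2020).

\bibitem[LW15]{LW}
P.~L. Lumsdaine and M.~A. Warren, The local universes model: an overlooked coherence
construction for dependent type theories, \emph{ACM Trans. Comput. Log.} \textbf{16} (2015).

\bibitem[Lur09]{Lurie}
J.~Lurie, \emph{Higher topos theory}, Annals of Mathematics Studies 170, Princeton
University Press, 2009.

\bibitem[Mal05]{Mal}
G.~Maltsiniotis, \emph{La th\'eorie de l'homotopie de Grothendieck}, Ast\'erisque 301,
Soc. Math. France, 2005.

\bibitem[Sat17]{Sat}
C.~Sattler, The equivalence extension property and model structures, arXiv:1704.06911.

\bibitem[Shu15]{Sh15}
M.~Shulman, The univalence axiom for elegant Reedy presheaves,
\emph{Homology Homotopy Appl.} \textbf{17} (2015).

\bibitem[Shu19]{Sh19}
M.~Shulman, All $(\infty,1)$-toposes have strict univalent universes, arXiv:1904.07004.

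\end{thebibliography}
\end{document}
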